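\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\icap}{\operatorname{Cap}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\wt}{\widetilde}

\title{Curvature Shift and Width of Minnaert Resonances\\ at a Material Interface}
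\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A bubble of size $\eps$ with the Minnaert contrast creates two scattering resonances near the real axis. Diao, Li and Sini identified their limits, without a rate, for a bubble that approaches a material interface $\Gamma$ from one side. We expand these complex resonances up to an error $o(\eps)$, uniformly in the position of the bubble, which may touch or cross $\Gamma$.
\begin{enumerate}
\item In a bounded measurable background, the first correction to the capacitance law is given by the frequency-dependent part of the Green function. In a two-phase medium the resonance width is exactly of order $\eps$.
\item For a $C^2$ bubble at distance $d$ from a $C^2$ interface with mean curvature $H$, the flat-interface frequency is shifted by an explicit multiple of $\eps H\log\frac1{\eps+d}$. We also identify all terms of order $\eps$.
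\item The resulting rate $\eps\log(1/\eps)$ is optimal and needs no condition on supporting points. It fails for Lipschitz bubbles.
\end{enumerate}
The main tool is a Hadamard formula for the two-phase capacitance that remains uniform through contact and crossing.
\end{abstract}

\textbf{Keywords}: Minnaert resonances; material interface; mean curvature; resonance width; Hadamard formula.

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far larger than its diameter \cite{Min}. In a homogeneous liquid the frequency is determined by the Newtonian capacitance of the bubble, and the next term of the resonance, which describes radiation damping, is also known \cite{AFGLZ,MPS,LS}. Scattering near this frequency in $C^1$ backgrounds is analyzed in \cite{DGS}, and the corresponding eigenvalue of a bounded cavity in \cite{DLSZ}.

A nearby interface changes the resonance, an effect that has been used for near-field imaging \cite{Bou}. The closest work to ours is that of Diao, Li and Sini \cite{DLS}. They consider a $C^2$ bubble $D_\eps=x_\eps+\eps B$ lying strictly on one side of a $C^2$ interface $\Gamma$, and prove that
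\begin{equation}\label{eq:DLS}
z_\eps^\pm=\pm\Bigl(\frac{\bar k_b}{|B|}\frac{\icap(D_\eps)}{\eps}\Bigr)^{1/2}+O(\eps),
\end{equation}
where $\icap$ is the capacitance in the two-phase medium. They also prove that $\icap(D_\eps)/\eps$ tends to a flat-interface capacitance when $\dist(D_\eps,\Gamma)/\eps$ has a limit. If that limit is finite, they assume that $B$ has a unique supporting point in the direction normal to $\Gamma$. The convergence comes without a rate, so the resonance is related to the flat geometry only up to $o(1)$. Its imaginary part lies inside the error term of \eqref{eq:DLS}.

We determine the resonance up to $o(\eps)$ under the same regularity assumptions, with no supporting-point condition and no restriction on the position of the bubble relative to $\Gamma$. Let $p\in\Gamma$ be the point nearest to $x_\eps$ and let $s$ be the signed distance. Let $\cc^\flat$ and $\omega^\flat$ be the normalized capacitance and the frequency obtained when $\Gamma$ is replaced by its tangent plane at $p$. Theorem \ref{th:main} states that
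\[
z_\eps^+=\omega^\flat-\frac{\eps\,\cc^\flat\omega^\flat}{2}
\Bigl[\frac{\rho_+\rho_-(\rho_--\rho_+)}{4\pi(\rho_++\rho_-)^2}\,H(p)\log\frac1{\eps+|s|}
+Q+\mathcal W_\eps(x_\eps)+g_{\omega^\flat}(x_\eps,x_\eps)\Bigr]+o(\eps).
\]
Here $Q$ is a bounded term that couples the shape of the bubble to the curvature of $\Gamma$. The term $\mathcal W_\eps$ does not depend on $B$, and it converges as $\eps\to0$ if the curvature is Dini continuous. The function $g_\omega$ is the difference between the outgoing and the static Green functions of the background. Only this last term is complex, and its imaginary part is strictly positive. It comes from Theorem \ref{th:rough}, which refines \eqref{eq:DLS} for Lipschitz bubbles in bounded measurable backgrounds.

Two features of the formula have known counterparts. A logarithm proportional to the mean curvature occurs in the Neumann Green function and in the narrow escape problem \cite{SSH,NTT,LBGH}. Our coefficient tends to the one found there when $\rho_+=1$ and $\rho_-\to\infty$. A decay rate proportional to the imaginary part of a Green function is the acoustic analogue of the Purcell effect \cite{Pur}.

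The reduction to a scalar equation separates the constant mode of the bubble, as in \cite{FA,DLS}. The expansion of the capacitance is obtained by flattening $\Gamma$, which bends the rescaled bubble by $O(\eps)$. The main difficulty is to compute the effect of this bending. The capacitary potential may have an unbounded gradient where the bubble meets the interface, and the two surfaces may be tangent along an irregular set. We prove that the potential is uniformly H\"older continuous with an exponent larger than $1/2$, using the weighted energy of Alt, Caffarelli and Friedman \cite{ACF}. We then pass to an equation in nondivergence form, by a change of variables familiar for layered media (see, e.g., \cite{DK}). The transformed boundary has edges, but at almost every point it lies between two paraboloids whose opening belongs to weak $L^1$. The pointwise boundary estimate of Lian and Zhang \cite{LZ} then leads to the required Hadamard formula.

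Section \ref{sec:set} contains the setting and the statements. Section \ref{sec:char} characterizes the resonances and proves Theorem \ref{th:rough}, and Section \ref{sec:proof} proves Theorem \ref{th:main}. The Hadamard formula and a Lipschitz counterexample are proved in the appendices.

\section{Setting and main results}\label{sec:set}

\subsection{Geometric and material setting}

A \emph{background} consists of a density $\rho^0$ and a bulk modulus $k^0$ on $\R^3$. They are measurable, bounded above and below by positive constants, and equal to constants $\rho_-,k_-$ outside a ball $B_{R_0}$. We write $a=1/\rho^0$ and $b=1/k^0$. The background is \emph{two-phase} if $(\rho^0,k^0)$ equals a constant pair $(\rho_+,k_+)$ in $\Omega$ and $(\rho_-,k_-)$ outside $\Omega$, where $\Omega$ is a bounded connected open set with connected exterior and $C^2$ boundary $\Gamma$.

Let $B$ be a bounded connected Lipschitz domain containing the origin. The bubble is
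\[
D_\eps=x_\eps+\eps B,\qquad x_\eps\in B_{R_0},
\]
where $R_0$ is fixed and as large as we please. The coefficients $\rho_\eps,k_\eps$ equal $\bar\rho_b\eps^2,\bar k_b\eps^2$ in $D_\eps$, with $\bar\rho_b,\bar k_b>0$, and equal $\rho^0,k^0$ elsewhere. For $\im z>0$ put
\[
R(z)=(-\nabla\cdot a\nabla-z^2b)^{-1},\qquad
R_\eps(z)=(-\nabla\cdot\rho_\eps^{-1}\nabla-z^2k_\eps^{-1})^{-1}.
\]
By black-box scattering theory \cite[Chapter 4]{DZ}, both families continue meromorphically to $\C$ as operators $L^2_{\rm comp}\to H^1_{\rm loc}$. The \emph{resonances} are the poles of $R_\eps$. A resonance is \emph{simple} if it is a simple pole with a residue of rank one. We denote by $\mathcal O$ the complement of the set of poles of $R$. Both sets of poles are invariant under $z\mapsto-\bar z$.

Let $G(x,y)$ be the Green function of $-\nabla\cdot a\nabla$ in $\R^3$; we use the same letter for the integral operator. For $z\in\mathcal O$, let $g_z(x,y)$ be the kernel of $R(z)-G$. It is continuous across the diagonal, by Lemma \ref{le:kernel}.

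All constants below are independent of $\eps$ and $x_\eps$. The letter $\alpha$ denotes a small positive exponent, which may decrease from line to line and which we do not optimize.

\subsection{Flat comparison geometry and capacitances}

Let $D^{1,2}=\{v\in L^6(\R^3):\nabla v\in L^2\}$. For a symmetric uniformly elliptic coefficient $A$ and a bounded Lipschitz domain $D$, set
\[
\icap_A(D)=\min\Bigl\{\int_{\R^3}A\nabla v\cdot\nabla v:\ v\in D^{1,2},\ v=1\text{ in }D\Bigr\}.
\]
The minimizer $u$ is the capacitary potential. It satisfies $0\le u\le1$, and the equilibrium measure $-\nabla\cdot A\nabla u$ is a positive measure on $\partial D$ of mass $\icap_A(D)$. If $G_A$ is the Green function, we have the classical dual formula
\begin{equation}\label{eq:dual}
\frac1{\icap_A(D)}=\min\Bigl\{\iint G_A\dd\mu\dd\mu:\ \mu\text{ a probability measure on }\overline D\Bigr\}.
\end{equation}
We write $\icap=\icap_a$ and $\icap_{\rm Newt}=\icap_1$, and define
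\[
\cc_\eps=\frac{\icap(D_\eps)}\eps,\qquad \omega_\eps=\Bigl(\frac{\bar k_b\cc_\eps}{|B|}\Bigr)^{1/2}.
\]
By comparison with $\icap_{\rm Newt}$, both numbers stay in a compact subset of $(0,\infty)$.

In the rest of this subsection the background is two-phase and $\partial B$ is $C^2$. Let $\nu_\Gamma$ be the outward normal of $\Omega$. For $p\in\Gamma$ we use orthonormal coordinates $x=(x',x_3)$ with origin $p$ and $e_3=-\nu_\Gamma(p)$. Fix $r_0\in(0,1)$ so small that points within distance $4r_0$ of $\Gamma$ have a unique nearest point on $\Gamma$ and that, for every $p$,
\[
\Omega=\{x_3>h(x')\}\quad\text{in }\{|x'|<4r_0,\ |x_3|<4r_0\},\qquad |h|\le r_0,
\]
with $h$ uniformly bounded in $C^2$. Put
\[
q(x')=\tfrac12D^2h(0)x'\cdot x',\qquad H(p)=\tfrac12\Delta h(0).
\]
Thus $H$ is the mean curvature, and it is positive when $\Omega$ is a ball. Let
\[
\varpi(r)=r+\sup_{p\in\Gamma}\ \sup_{|x'|\le\min(r,r_0)}|D^2h(x')-D^2h(0)|,\qquad
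\rr(\eps)=\eps^\alpha+\eps\int_\eps^1\frac{\varpi(r)}{r^2}\dd r.
\]
Both functions tend to zero at the origin. Since $\varpi$ is increasing, $\varpi(C\eps)=O(\rr(\eps))$ for each fixed $C$.

Let $s$ be the signed distance from $x_\eps$ to $\Gamma$, positive in $\Omega$. Suppose that $|s|\le r_0$, and let $p$ be the point of $\Gamma$ nearest to $x_\eps$. In the above coordinates $x_\eps=se_3$. The rescaled bubble
\[
E=\eps^{-1}D_\eps
\]
is a rigid copy of $B$ placed at $\tau e_3$, where $\tau=s/\eps$. The flat medium has density $\rho^\flat(\xi)=\rho_\pm$ for $\pm\xi_3>0$. With $a^\flat=1/\rho^\flat$ and $\icap^\flat=\icap_{a^\flat}$, we set
\[
\cc^\flat=\icap^\flat(E),\qquad \omega^\flat=\Bigl(\frac{\bar k_b\cc^\flat}{|B|}\Bigr)^{1/2},\qquad
\beta=\frac{\rho_+\rho_-(\rho_--\rho_+)}{4\pi(\rho_++\rho_-)^2},\qquad
m=\frac{\rho_--\rho_+}{\rho_-+\rho_+}.
\]
Let $u$ be the capacitary potential of $E$ in the flat medium, $\sigma\dd S$ its equilibrium measure, and $\nu=(\nu',\nu_3)$ the outward normal of $E$. Put $U=u/\cc^\flat$. The shape term is $Q=Q_1+Q_2$, where
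\begin{align}
Q_1&=\lim_{L\to\infty}\Bigl[\int_{|\xi-\tau e_3|<L}2a^\flat\,\partial_3U\,\nabla q\cdot\nabla'U\dd\xi-\beta H(p)\log\frac L{1+|\tau|}\Bigr],\label{eq:Q1}\\
Q_2&=\frac1{(\cc^\flat)^2}\int_{\partial E}\rho^\flat_\eps\,\sigma^2q\,\nu_3\dd S,\qquad
\rho^\flat_\eps(\xi)=\int_0^1\rho^\flat\bigl(\xi-t\eps q(\xi')e_3\bigr)\dd t.\label{eq:Q2}
\end{align}
We shall see that these expressions are well defined. Note that $\rho^\flat_\eps=\rho^\flat$ except within distance $O(\eps)$ of the plane $\{\xi_3=0\}$. If $E$ is fixed and $\partial E$ meets the plane in a set of zero area, then replacing $\rho^\flat_\eps$ by $\rho^\flat$ changes $Q_2$ by $o(1)$. The average keeps the formula uniform when $\partial B$ has flat pieces.

\subsection{Main theorems}

The first theorem needs no regularity of the background.

\begin{theorem}\label{th:rough}
Consider any background and a Lipschitz domain $B$ as above, and let $K\subset\mathcal O$ be compact. There are $\eps_K,\delta,C>0$ such that the following hold for $0<\eps<\eps_K$ and all $x_\eps\in B_{R_0}$.
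\begin{enumerate}[(a)]
\item Every resonance in $K$ lies within distance $C\eps$ of $\omega_\eps$ or $-\omega_\eps$.
\item If $\omega_\eps\in K$, each disc $|z\mp\omega_\eps|<\delta$ contains exactly one resonance $z_\eps^\pm$. These resonances are simple, $z_\eps^-=-\overline{z_\eps^+}$, and
\begin{equation}\label{eq:rough}
z_\eps^+=\omega_\eps-\frac{\eps\,\cc_\eps\omega_\eps}2\,g_{\omega_\eps}(x_\eps,x_\eps)+O(\eps^{1+\alpha}).
\end{equation}
\item For a two-phase background, $\R\setminus\{0\}\subset\mathcal O$, so $K$ can be chosen to contain every value of $\omega_\eps$. Moreover $\im g_{\omega_\eps}(x_\eps,x_\eps)\ge1/C$, and
\[
\eps/C\le-\im z_\eps^\pm\le C\eps .
\]
\end{enumerate}
\end{theorem}

The second theorem expresses the resonances through the flat geometry.

\begin{theorem}\label{th:main}
Let the background be two-phase and let $\partial B$ be $C^2$. As $\eps\to0$, uniformly over all positions with $|s|\le r_0$,
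\begin{align}
\frac1{\icap(D_\eps)}&=\frac1{\eps\cc^\flat}+\Xi_\eps+O(\rr(\eps)),\qquad
\Xi_\eps:=\beta H(p)\log\frac1{\eps+|s|}+Q+\mathcal W_\eps(x_\eps),\label{eq:cap}\\
z_\eps^+&=\omega^\flat-\frac{\eps\,\cc^\flat\omega^\flat}2\bigl[\Xi_\eps+g_{\omega^\flat}(x_\eps,x_\eps)\bigr]+O(\eps\,\rr(\eps)).\label{eq:main}
\end{align}
Here $|Q|\le C$. The real function $\mathcal W_\eps$, defined in \eqref{eq:W}, depends only on $\Gamma$, $\rho_\pm$ and $\eps$. Furthermore:
\begin{enumerate}[(a)]
\item $|\mathcal W_\eps|\le C+C\int_\eps^1\varpi(r)r^{-1}\dd r=o(\log(1/\eps))$.
\item If $\int_0^1\varpi(r)r^{-1}\dd r<\infty$, then $\mathcal W_\eps$ converges uniformly to a continuous function $\mathcal W_0$. If the curvature of $\Gamma$ is H\"older continuous, then \eqref{eq:main} holds with $\mathcal W_0$ in place of $\mathcal W_\eps$ and with remainder $O(\eps^{1+\alpha})$.
\item For $|s|>r_0$, both expansions hold with $\cc^\flat$ replaced by $\icap_{\rm Newt}(B)/\rho^0(x_\eps)$, with the corresponding $\omega^\flat$, and with
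\[
\Xi_\eps=\lim_{y\to x_\eps}\Bigl(G(x_\eps,y)-\frac{\rho^0(x_\eps)}{4\pi|x_\eps-y|}\Bigr).
\]
\end{enumerate}
\end{theorem}

To compare with \cite{DLS}, let $\ell_B(e)=\max_{\xi\in\overline B}e\cdot\xi$ for $e\in\Sp$. For $\Theta\in\R$, let $\cc(\Theta,e)$ be the capacitance of $B$ when the density is $\rho_+$ in $\{e\cdot\xi<\ell_B(e)+\Theta\}$ and $\rho_-$ elsewhere. For $\Theta\ge0$ this is the flat-interface capacitance of \cite{DLS}. Put $\omega(\Theta,e)=(\bar k_b\cc(\Theta,e)/|B|)^{1/2}$.

\begin{corollary}\label{co:rate}
Under the assumptions of Theorem \ref{th:main}, the function $\cc$ is Lipschitz on $\R\times\Sp$, and
\[
\frac1{\cc(\Theta,e)}=\frac{\rho_+}{\icap_{\rm Newt}(B)}+\frac{\rho_+m}{8\pi\Theta}+O(\Theta^{-2})\qquad\text{as }\Theta\to+\infty.
\]
Suppose that $D_\eps\subset\Omega$ and $s\le r_0$. Put $d_\eps=\dist(D_\eps,\Gamma)$, $\Theta_\eps=d_\eps/\eps$ and $e=\nu_\Gamma(p)$. Then, uniformly in $d_\eps\ge0$,
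\[
z_\eps^\pm=\pm\,\omega(\Theta_\eps,e)\Bigl(1-\frac{\beta H(p)\,\cc(\Theta_\eps,e)}2\,\eps\log\frac1{\eps+d_\eps}\Bigr)+o\bigl(\eps\log(1/\eps)\bigr).
\]
The remainder is $O(\eps)$ under the Dini condition of Theorem \ref{th:main}(b).
\end{corollary}

\begin{remark}
Together with Theorem \ref{th:main}(c), this gives the three limits of \cite{DLS} with rates, and without the supporting-point assumption. For instance, if $x_\eps\to p_*\in\Gamma$ and $\Theta_\eps\to\Theta_*\in[0,\infty)$, then
\[
|z_\eps^\pm\mp\omega(\Theta_*,\nu_\Gamma(p_*))|\le C\bigl(|\Theta_\eps-\Theta_*|+|x_\eps-p_*|+\eps\log(1/\eps)\bigr).
\]
Every closed surface has a point where $H>0$. Hence, whatever $B$ and $\Gamma$ are, the logarithm cannot be removed from the uniform rate when $\rho_+\ne\rho_-$. For a Lipschitz bubble the rate can be an arbitrarily small power of $\eps$; see Appendix \ref{app:cube}.
\end{remark}

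\section{Characterization of the Minnaert resonances}\label{sec:char}

\subsection{The background resolvent at the scale of the bubble}

We use two classical facts. First, $G$ is symmetric and comparable to $|x-y|^{-1}$ \cite{LSW}. Second, if $-\nabla\cdot a\nabla v=f$ in $B_{2r}(x)$ and $t\le r$, then the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} and Caccioppoli's inequality give
\begin{equation}\label{eq:DG}
|v(x)|+\Bigl(\frac rt\Bigr)^{\alpha}\Bigl(\sup_{B_t(x)}|v-v(x)|+t^{-1/2}\|\nabla v\|_{L^2(B_t(x))}\Bigr)
\le C\bigl(r^{-3/2}\|v\|_{L^2}+r^{1/2}\|f\|_{L^2}\bigr).
\end{equation}
The norms on the right are taken over $B_{2r}(x)$, and we take $\alpha<1/2$.

Let $\chi\in C_c^\infty(B_{R_0+3})$ equal one on $B_{R_0+2}$. Let $\varphi$ be an element of $H^{-1}$ or a Dirac mass, supported in $B_{R_0+1}$, and define
\[
f_z[\varphi]=z^2b\,\chi G\varphi+\rho_-^{-1}[\Delta,\chi]G\varphi\in L^2(B_{R_0+3}).
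\]
Then $(-\nabla\cdot a\nabla-z^2b)(\chi G\varphi)=\varphi-f_z[\varphi]$, so for $\im z>0$
\begin{equation}\label{eq:split}
R(z)\varphi=\chi G\varphi+R(z)f_z[\varphi].
\end{equation}
Since $R_0$ can be enlarged, this identity continues $R(z)$ to $\C$ as an operator $H^{-1}_{\rm comp}\to H^1_{\rm loc}$, with the same poles. The same applies to $R_\eps(z)$.

Let $X=H^1(B)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of $X^*$ with $X$. Define $J:H^1_{\rm loc}\to X$ by $Jv(\xi)=v(x_\eps+\eps\xi)$, and let $J^*$ be its transpose. Put
\[
S_0=JGJ^*,\qquad S(z)=JR(z)J^*.
\]

\begin{lemma}\label{le:kernel}
\begin{enumerate}[(a)]
\item The operator $\Lambda_0=(\eps S_0)^{-1}:X\to X^*$ exists, is symmetric and is uniformly bounded. Moreover $\langle\Lambda_0\one,\one\rangle=\cc_\eps$.
\item The kernel $g_z(x,y)$ is holomorphic in $z\in\mathcal O$ and H\"older continuous in $x,y\in B_{R_0+1}$, and
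\begin{equation}\label{eq:S}
\bigl\|(S(z)-S_0)\varphi-g_z(x_\eps,x_\eps)\langle\varphi,\one\rangle\one\bigr\|_X\le C\eps^\alpha\|\varphi\|_{X^*}.
\end{equation}
The bounds are locally uniform in $z\in\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi\in X^*$ and $v=GJ^*\varphi$, so that $\int a\nabla v\cdot\nabla\psi=\langle\varphi,J\psi\rangle$ for $\psi\in D^{1,2}$. Sobolev's inequality gives $\|J\psi\|_X\le C\eps^{-1/2}\|\nabla\psi\|_{L^2}$. By extension from $B$, every element of $X$ has the form $J\psi$ with $\|\nabla\psi\|_{L^2}\le C\eps^{1/2}\|J\psi\|_X$. Therefore
\begin{equation}\label{eq:energy}
C^{-1}\|\varphi\|_{X^*}\le\eps^{1/2}\|\nabla v\|_{L^2}\le C\|\varphi\|_{X^*}.
\end{equation}
Since $\langle\bar\varphi,S_0\varphi\rangle=\int a|\nabla v|^2$, the symmetric operator $\eps S_0$ is uniformly bounded and coercive. If $\varphi=\eps\Lambda_0\one$, then $v=1$ in $D_\eps$, and $v$ is orthogonal in energy to all functions vanishing in $D_\eps$. Thus $v$ is the capacitary potential, and $\icap(D_\eps)=\eps\langle\Lambda_0\one,\one\rangle$.

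(b) Let $\|\varphi\|_{X^*}=1$, and choose $C_0$ with $\overline B\subset B_{C_0/4}$. By \eqref{eq:energy} and Sobolev's inequality, the $L^2$ norm of $v$ on $B_{C_0\eps}(x_\eps)$ is $O(\eps^{1/2})$. The same holds for $G(\cdot,x_\eps)$. Outside this ball $v(x)=\langle\varphi,JG(x,\cdot)\rangle$, and \eqref{eq:DG} with $r=|x-x_\eps|/4$ gives
\[
|v(x)-\langle\varphi,\one\rangle G(x,x_\eps)|\le C\eps^\alpha|x-x_\eps|^{-1-\alpha}.
\]
This difference is therefore $O(\eps^\alpha)$ in $L^2(B_{R_0+4})$. It is harmonic near the support of $\nabla\chi$, so
\begin{equation}\label{eq:f}
\bigl\|f_z[J^*\varphi]-\langle\varphi,\one\rangle f_z[\delta_{x_\eps}]\bigr\|_{L^2}\le C\eps^\alpha .
\end{equation}
The same argument gives $\|f_z[\delta_y]-f_z[\delta_{\tilde y}]\|_{L^2}\le C|y-\tilde y|^\alpha$. By \eqref{eq:split},
\[
g_z(x,y)=\bigl(R(z)f_z[\delta_y]\bigr)(x),\qquad (S(z)-S_0)\varphi=JR(z)f_z[J^*\varphi].
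\]
For $f\in L^2(B_{R_0+3})$ we have $-\nabla\cdot a\nabla R(z)f=f+z^2bR(z)f$. Hence \eqref{eq:DG} bounds $R(z)f$ in $C^\alpha(B_{R_0+1})$ by $C\|f\|_{L^2}$, and gives
\[
\|JR(z)f-(R(z)f)(x_\eps)\one\|_X\le C\eps^\alpha\|f\|_{L^2}.
\]
Together with \eqref{eq:f}, these estimates prove (b).
\end{proof}

\subsection{Proof of Theorem \ref{th:rough}}

Choose $\delta>0$ smaller than half the lower bound for $\omega_\eps$, and so small that the closed $2\delta$-neighbourhood of $K$ lies in $\mathcal O$. We work in this neighbourhood. Define $\mathcal V(z):X\to X^*$ by
\[
\langle\mathcal V(z)v,\psi\rangle=\int_B\Bigl(\frac1{\bar\rho_b\eps^2}-a(x_\eps+\eps\xi)\Bigr)\nabla v\cdot\nabla\psi\dd\xi
-z^2\int_B\Bigl(\frac1{\bar k_b}-\eps^2b(x_\eps+\eps\xi)\Bigr)v\psi\dd\xi .
\]
The differential operators with and without the bubble differ by $\eps J^*\mathcal VJ$. Thus $R_\eps=R-\eps RJ^*\mathcal VJR_\eps$, first for $\im z>0$ and then by meromorphic continuation. By Lemma \ref{le:kernel} and a Neumann series,
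\begin{equation}\label{eq:Lambda}
\Lambda(z):=(\eps S(z))^{-1}=\Lambda_0-\eps\Lambda_0(S(z)-S_0)\Lambda_0+O(\eps^2)
\end{equation}
exists and is holomorphic for small $\eps$. Put $\mathcal A=\Lambda+\mathcal V$. Applying $\Lambda J$ to the resolvent identity gives $\mathcal AJR_\eps=\Lambda JR$. Wherever $\mathcal A$ is invertible, it follows that
\begin{equation}\label{eq:res}
R_\eps=R-\eps RJ^*\mathcal V\mathcal A^{-1}\Lambda JR,\qquad \eps JR_\eps J^*=\mathcal A^{-1}.
\end{equation}

Write $X=\C\one\oplus X_0$, where $X_0$ consists of the functions of mean zero. By Poincar\'e's inequality, $\operatorname{Re}\langle\mathcal Av,\bar v\rangle\ge c\eps^{-2}\|v\|_X^2$ on $X_0$. The corresponding block of $\mathcal A$ therefore has an inverse of norm $O(\eps^2)$. The off-diagonal blocks are $O(1)$, because $\nabla\one=0$. The Schur complement is thus a holomorphic scalar function $F(z)=\langle\mathcal A(z)\one,\one\rangle+O(\eps^2)$. By \eqref{eq:S} and \eqref{eq:Lambda},
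\begin{equation}\label{eq:F}
\frac{F(z)}{\cc_\eps}=1-\frac{z^2}{\omega_\eps^2}-\eps\,\cc_\eps\,g_z(x_\eps,x_\eps)+O(\eps^{1+\alpha}).
\end{equation}
Block inversion writes $\mathcal A^{-1}$ as a holomorphic family plus $1/F$ times a holomorphic family of rank one. By \eqref{eq:res}, the resonances are exactly the zeros of $F$, and a simple zero is a simple resonance.

Every zero satisfies $|z^2-\omega_\eps^2|\le C\eps$, which proves (a). If $\omega_\eps\in K$, Rouch\'e's theorem gives exactly one zero in $|z-\omega_\eps|<\delta$, and it is simple. At this zero $g_z=g_{\omega_\eps}+O(\eps)$, so \eqref{eq:F} yields \eqref{eq:rough}. The symmetry $z\mapsto-\bar z$ completes (b).

For (c), let $\omega>0$ and $c_-=(k_-/\rho_-)^{1/2}$. An outgoing solution $v$ has a far-field pattern $v^\infty$, defined by $v(y)=|y|^{-1}e^{i\omega|y|/c_-}(v^\infty(y/|y|)+o(1))$. If $v$ has a real source $\varphi\in L^2_{\rm comp}$, Green's formula gives
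\begin{equation}\label{eq:flux}
\im\int\varphi v=\frac\omega{\rho_-c_-}\int_{\Sp}|v^\infty|^2 .
\end{equation}
Suppose that an outgoing $v$ solves the homogeneous equation outside at most one point $x$, and that $v^\infty=0$. By Rellich's lemma and analyticity, $v$ vanishes in $\R^3\setminus(\overline\Omega\cup\{x\})$. Its Cauchy data on $\Gamma\setminus\{x\}$ then vanish, so $v=0$ in $\Omega\setminus\{x\}$ by unique continuation.

A pole of $R$ at $\omega$ would give a nonzero outgoing solution with $\varphi=0$ \cite[Theorem 4.9]{DZ}. This is excluded by \eqref{eq:flux} and the preceding argument, so $\pm\omega\in\mathcal O$. Next, take $v=R(\omega)\varphi$ in \eqref{eq:flux} and let $\varphi$ run through mollifiers tending to $\delta_x$. Since $G$ is real, \eqref{eq:split} gives
\[
\im g_\omega(x,x)=\frac\omega{\rho_-c_-}\int_{\Sp}\bigl|(R(\omega)\delta_x)^\infty\bigr|^2.
\]
This is positive, because $R(\omega)\delta_x$ is unbounded near $x$ and so cannot vanish outside $x$. By continuity it is bounded below for $x\in\overline{B_{R_0}}$ and $\omega$ in a compact subset of $(0,\infty)$. Now \eqref{eq:rough} gives (c). \qed

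\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We begin with the Hadamard formula. Fix $L_0>1$. We call a domain $E$ \emph{admissible} if $\partial E$ is $C^2$, $\operatorname{diam}E\le L_0$, and $E$ satisfies the interior and exterior ball conditions with radius $1/L_0$. Its position is arbitrary. Define
\[
T\xi=(\xi',\rho^\flat(\xi)\xi_3)\quad(\xi\in\R^3),\qquad
n(\xi)=(\rho^\flat(\xi)\nu'(\xi),\nu_3(\xi))\quad(\xi\in\partial E).
\]
The map $T$ is bi-Lipschitz. The vector $n$ is defined almost everywhere, because $\nu'=0$ almost everywhere on $\partial E\cap\{\xi_3=0\}$.

\begin{proposition}\label{pr:had}
Let $E$ be admissible. Its equilibrium measure in the flat medium is $\sigma\dd S$ with $\|\sigma\|_{L^2(\partial E)}\le C$. Let $\wt E=\Psi(E)$, where $\|\Psi-\mathrm{id}\|_{C^2}\le t$ on a ball containing $\overline E$ and $t$ is small. Then
\begin{equation}\label{eq:had}
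\icap^\flat(\wt E)-\icap^\flat(E)=\int_{\partial E}\sigma^2\,n\cdot(T\Psi(\xi)-T\xi)\dd S+O(t^{1+\alpha}),
\end{equation}
and the capacitary potentials satisfy $\|\nabla(\wt u-u)\|_{L^2}\le Ct^{1/4}$. The constants depend only on $L_0$ and $\rho_\pm$.
\end{proposition}

The proof is given in Appendix \ref{app:had}. In the rest of this section $E=\eps^{-1}D_\eps$ and $H=H(p)$.

Let $\zeta^*=(\zeta',-\zeta_3)$ and $\gamma_0=\rho_+\rho_-/(2\pi(\rho_++\rho_-))$. The method of images gives the flat Green function
\begin{equation}\label{eq:image}
G^\flat(\xi,\zeta)=
\begin{cases}
\dfrac{\rho_\pm}{4\pi}\Bigl(\dfrac1{|\xi-\zeta|}\pm\dfrac m{|\xi-\zeta^*|}\Bigr),&\pm\xi_3>0\text{ and }\pm\zeta_3>0,\\[3mm]
\dfrac{\gamma_0}{|\xi-\zeta|},&\xi_3\zeta_3\le0.
\end{cases}
\end{equation}
For $\xi_3\ne0$, the gradient $\nabla_\xi G^\flat$ is continuous in $\zeta$ across the plane. It is $O(|\xi-\zeta|^{-2})$, and its $\zeta$-derivatives are $O(|\xi-\zeta|^{-3})$. Write $V_t=G^\flat(\cdot,te_3)$. Since $U$ is the potential of a probability measure on $\overline E$,
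\begin{equation}\label{eq:far}
\|\nabla U\|_{L^2}\le C,\qquad |\nabla(U-V_\tau)(\xi)|\le C|\xi-\tau e_3|^{-3}\quad\text{for }|\xi-\tau e_3|\ge C_0 .
\end{equation}
We abbreviate $\mm[v]=2a^\flat\,\partial_3v\,\nabla q\cdot\nabla'v$. The next lemma produces the logarithm.

\begin{lemma}\label{le:log}
Let $\phi(t)=2\int_{|\xi-te_3|=1}a^\flat\,\partial_3V_t\ \xi'\cdot\nabla'V_t\dd S$. Then
\begin{equation}\label{eq:phi}
|\phi(t)-\beta|\le C|t|,\qquad |\phi(t)|\le C(1+t^2)^{-1}.
\end{equation}
The limit \eqref{eq:Q1} exists, $|Q_1|\le C$, and
\begin{equation}\label{eq:log}
\int_{|\xi-\tau e_3|<1/\eps}\mm[U]=\beta H\log\frac1{\eps+|s|}+Q_1-H\int_1^\infty\bigl(\phi(s/r)-\beta\bigr)\frac{\dd r}r+O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi$ is bounded and continuous. Since $V_0=\gamma_0/|\xi|$,
\[
\phi(0)=2\gamma_0^2\int_{\Sp}a^\flat(\zeta)\,\zeta_3(1-\zeta_3^2)\dd S=\pi\gamma_0^2\Bigl(\frac1{\rho_+}-\frac1{\rho_-}\Bigr)=\beta .
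\]
For small $t$, the integrand of $\phi(t)$ at $te_3+\zeta$ differs from that of $\phi(0)$ at $\zeta$ by $O(|t|)$, except on the band $|\zeta_3|\le|t|$, whose area is $O(|t|)$. For $|t|\ge2$ the sphere of integration lies in one phase. The term $|\xi-te_3|^{-1}$ alone then contributes zero by oddness, and the image term has gradient $O(t^{-2})$. This proves \eqref{eq:phi}.

The function $V_\tau$ is axially symmetric, and the angular mean of $\nabla q\cdot\xi'$ is $H|\xi'|^2$. Homogeneity and \eqref{eq:far} therefore give
\begin{equation}\label{eq:shell}
\int_{|\xi-\tau e_3|=r}\mm[U]\dd S=\frac{H\phi(\tau/r)}r+O(r^{-2}),\qquad r\ge C_0 .
\end{equation}
Hence the limit exists, and for $L\ge C_0$
\[
Q_1=\int_{|\xi-\tau e_3|<L}\mm[U]-\beta H\log\frac L{1+|\tau|}+H\int_L^\infty\bigl(\phi(\tau/r)-\beta\bigr)\frac{\dd r}r+O(L^{-1}).
\]
The choice $L=1/\eps$ gives \eqref{eq:log}. For $L=C_0(1+|\tau|)$ every term on the right is bounded, by \eqref{eq:far}, \eqref{eq:phi} and \eqref{eq:shell}.
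\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Step 1: flattening.} Let $\wt h$ be the product of $h$ with a fixed radial cut-off that equals one for $|x'|\le2r_0$ and is supported in $|x'|<4r_0$. The map $y=\Phi(x)=(x',x_3-\wt h(x'))$ is a volume-preserving diffeomorphism of $\R^3$. Thus
\[
\icap(D_\eps)=\icap_A(\wt D),\qquad \wt D=\Phi(D_\eps),\qquad A=(a\,D\Phi\,D\Phi^{\mathsf T})\circ\Phi^{-1}.
\]
Put $\varrho=|y-se_3|$, so that $|y'|\le\varrho$. For $\varrho<r_0$ we have
\[
A\nabla v\cdot\nabla v=a^\flat\bigl(|\nabla'v-\partial_3v\,\nabla h|^2+|\partial_3v|^2\bigr).
\]
Define a symmetric matrix $M(y)$ on $\R^3$ by
\begin{equation}\label{eq:M}
(A-a^\flat)\nabla v\cdot\nabla v=-\one_{\{\varrho<1\}}\mm[v]+M\nabla v\cdot\nabla v .
\end{equation}
Then
\begin{equation}\label{eq:Mbound}
|A-a^\flat|\le C\min(\varrho,1),\qquad |M|\le C\min(\varrho\,\varpi(\varrho),1).
\end{equation}

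\emph{Step 2: the bent bubble.} We have $\wt D=\eps\wt E$ with $\wt E=\Psi(E)$ and $\Psi(\xi)=\xi-\eps^{-1}h(\eps\xi')e_3$. On $B_{C_0}(\tau e_3)$,
\[
\|\Psi-\mathrm{id}\|_{C^2}\le C\eps,\qquad \eps^{-1}h(\eps\xi')=\eps q(\xi')+O(\eps\,\rr(\eps)).
\]
Consequently $n\cdot(T\Psi(\xi)-T\xi)=-\eps\rho^\flat_\eps q\nu_3+O(\eps\,\rr(\eps))$. Let $\wt\cc=\icap^\flat(\wt E)$. Proposition \ref{pr:had} shows that $|Q_2|\le C$ and
\begin{equation}\label{eq:bent}
\frac1{\eps\wt\cc}=\frac1{\eps\cc^\flat}+Q_2+O(\rr(\eps)).
\end{equation}
The function $\wt U=\wt u/\wt\cc$ also satisfies \eqref{eq:far}, and $\|\nabla(\wt U-U)\|_{L^2}\le C\eps^{1/4}$. Splitting the integral at $|\xi-\tau e_3|=L=\eps^{-1/8}$, we obtain
\begin{equation}\label{eq:UU}
\int_{\R^3}\bigl|\mm[\wt U]-\mm[U]\bigr|\le CL\eps^{1/4}+CL^{-1}\le C\eps^{1/8}.
\end{equation}

\emph{Step 3: an energy identity.} Put $P(y)=\eps^{-1}\wt U(y/\eps)$ and $V=V_s$. By scaling,
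\begin{equation}\label{eq:P}
\|\nabla P\|_{L^2}^2\le C/\eps,\qquad|\nabla V|\le C\varrho^{-2},\qquad
|\nabla(P-V)|\le C\eps\varrho^{-3}\quad\text{for }\varrho\ge C_0\eps .
\end{equation}
For a vector field $Z\in L^2$ define
\[
\Pi(Z)=\max_{v\in D^{1,2}}\int_{\R^3}\bigl(2Z\cdot\nabla v-A\nabla v\cdot\nabla v\bigr),
\]
and let $\Pi_{\wt D}(Z)$ be the same maximum restricted to functions vanishing in $\wt D$. The competitors for $\icap_A(\wt D)$ are the functions $\eps\wt\cc\,(P-v)$ with $v=0$ in $\wt D$. For such $v$ we have $\int a^\flat\nabla P\cdot\nabla v=0$. Also $\int a^\flat|\nabla P|^2=1/(\eps\wt\cc)$. Expanding the energy gives the exact identity
\begin{equation}\label{eq:identity}
\frac{\icap(D_\eps)}{(\eps\wt\cc)^2}=\frac1{\eps\wt\cc}+I-\Pi_{\wt D}(Z),\qquad
Z=(A-a^\flat)\nabla P,\quad I=\int Z\cdot\nabla P .
\end{equation}

\emph{Step 4: the last term of \eqref{eq:identity}.} Let $Z_0=(A-a^\flat)\nabla V$. By \eqref{eq:Mbound} and \eqref{eq:P},
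\[
|Z_0|\le C\min(\varrho^{-1},\varrho^{-2}),\qquad\|Z-Z_0\|_{L^2}\le C\eps^{1/2}.
\]
The square root of $\Pi_{\wt D}$ is a seminorm bounded by $C\|\cdot\|_{L^2}$. Hence $\Pi_{\wt D}(Z)=\Pi_{\wt D}(Z_0)+O(\eps^{1/2})$.

The maximizer $v_0$ for $\Pi(Z_0)$ solves $\nabla\cdot A\nabla v_0=\nabla\cdot Z_0$. Meyers' theorem \cite{Mey} gives $\|\nabla v_0\|_{L^l}\le C\|Z_0\|_{L^l}\le C$ for some $l\in(2,5/2)$ that depends only on the ellipticity constants. Let $\eta$ be a cut-off equal to one on $\wt D$ and supported in $\{\varrho<C_0\eps\}$, with $|\nabla\eta|\le C/\eps$. Testing with $(1-\eta)v_0$ and using the inequalities of H\"older and Sobolev, we find
\[
0\le\Pi(Z_0)-\Pi_{\wt D}(Z_0)\le C\|\nabla(\eta v_0)\|_{L^2}^2\le C\eps^{3-6/l}.
\]
Therefore
\begin{equation}\label{eq:Pi}
\Pi_{\wt D}(Z)=\Pi(Z_0)+O(\eps^\alpha),\qquad 0\le\Pi(Z_0)\le C .
\end{equation}

\emph{Step 5: the term $I$.} By \eqref{eq:Mbound} and \eqref{eq:P}, splitting at $\varrho=C_0\eps$,
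\[
\Bigl|\int M\nabla P\cdot\nabla P-\int_{\varrho>\eps}M\nabla V\cdot\nabla V\Bigr|
\le C\varpi(C_0\eps)+C\eps\int_\eps^1\frac{\varpi(r)}{r^2}\dd r+C\eps\le C\rr(\eps).
\]
Scaling gives $\int_{\varrho<1}\mm[P]=\int_{|\xi-\tau e_3|<1/\eps}\mm[\wt U]$. Define
\begin{equation}\label{eq:W}
\mathcal W_\eps(x_\eps)=\Pi(Z_0)-\int_{\varrho>\eps}M\nabla V\cdot\nabla V-H\int_1^\infty\bigl(\phi(s/r)-\beta\bigr)\frac{\dd r}r .
\end{equation}
None of these terms involves $B$. Combining \eqref{eq:log}, \eqref{eq:M}, \eqref{eq:UU} and \eqref{eq:Pi}, we obtain
\[
-I+\Pi_{\wt D}(Z)=\beta H\log\frac1{\eps+|s|}+Q_1+\mathcal W_\eps(x_\eps)+O(\rr(\eps)).
\]
Statement (a) follows from \eqref{eq:phi}, \eqref{eq:Mbound} and \eqref{eq:Pi}. In particular the last display is $O(\log(1/\eps))$. Taking reciprocals in \eqref{eq:identity} yields
\[
\frac1{\icap(D_\eps)}=\frac1{\eps\wt\cc}-I+\Pi_{\wt D}(Z)+O(\eps\log^2\eps).
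\]
With \eqref{eq:bent}, this proves \eqref{eq:cap}.

\emph{Step 6: conclusion.} From \eqref{eq:cap} we get
\[
\cc_\eps=\cc^\flat(1-\eps\cc^\flat\Xi_\eps)+O(\eps\,\rr(\eps)),\qquad
\omega_\eps=\omega^\flat\bigl(1-\tfrac12\eps\cc^\flat\Xi_\eps\bigr)+O(\eps\,\rr(\eps)).
\]
Substitution into \eqref{eq:rough} gives \eqref{eq:main}.

Under the Dini condition, \eqref{eq:W} makes sense with the second term integrated over $\varrho>0$. This defines $\mathcal W_0$, and $|\mathcal W_\eps-\mathcal W_0|\le C\int_0^\eps\varpi(r)r^{-1}\dd r$. To prove continuity, take a convergent sequence of centres, with convergent coordinate frames. As functions of $y-se_3$, the coefficients $A$, $a^\flat$, $M$ and the field $\nabla V$ converge almost everywhere, under the bounds above. By dominated convergence, the last two terms of \eqref{eq:W} converge, and $Z_0$ converges in $L^2$. Subtracting the equations for the maximizers and testing with their difference shows that $\nabla v_0$ converges in $L^2$. Hence $\Pi(Z_0)=\int Z_0\cdot\nabla v_0$ converges too. If the curvature is H\"older continuous, then $\rr(\eps)$ and $\mathcal W_\eps-\mathcal W_0$ are $O(\eps^\alpha)$. This proves (b).

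If $|s|>r_0$, the function $G(x,y)-\rho^0(x_\eps)/(4\pi|x-y|)$ is harmonic in each variable on $B_{r_0/2}(x_\eps)$, and it is uniformly bounded there by the maximum principle. It is therefore constant up to $O(\eps)$ on $\overline{D_\eps}\times\overline{D_\eps}$. Now \eqref{eq:dual} and \eqref{eq:rough} give (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rate}]
The right side of \eqref{eq:had} is $O(t)$. Applying this to small rigid motions, and using that $\ell_B$ is Lipschitz, we see that $\cc$ is Lipschitz. The expansion for large $\Theta$ follows from \eqref{eq:dual} and \eqref{eq:image}, because $|\xi-\zeta^*|=2\Theta+O(1)$ on the bubble. Finally, $\cc^\flat=\cc(\tau-\ell_B(e),e)$ by definition, and Taylor's formula for the signed distance gives $d_\eps=s-\eps\ell_B(e)+O(\eps^2)$. Hence $\cc^\flat=\cc(\Theta_\eps,e)+O(\eps)$ and $\log(\eps+s)=\log(\eps+d_\eps)+O(1)$. It remains to apply Theorem \ref{th:main}.
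\end{proof}

\begin{appendices}

\section{Proof of Proposition \ref{pr:had}}\label{app:had}

Let $E$ be admissible and put $w=1-u$. This function is continuous, takes values in $[0,1]$, vanishes on $\overline E$, and solves $\nabla\cdot a^\flat\nabla w=0$ outside $\overline E$. For $\xi\in\partial E$ define
\[
\theta(\xi)=|\nu'(\xi)|,\qquad \kappa(\xi)=1+\frac{\theta(\xi)^2}{|\xi_3|}\in[1,\infty],
\]
with the convention $0/0=0$. We prepare three lemmas.

\begin{lemma}\label{le:kappa}
For $N\ge1$, the set $\{\xi\in\partial E:\kappa(\xi)>N\}$ has area at most $C/N$.
\end{lemma}

\begin{proof}
In this proof derivatives are tangential to $\partial E$. The function $f=\xi_3$ satisfies $|\nabla f|=\theta$, $|\nabla^2f|\le C$ and $|\nabla\theta^2|\le C\theta$. For $\eta>0$ put $j=f/(\theta^2+\eta)$. Then
\[
\operatorname{div}\bigl(\arctan(Nj)\nabla f\bigr)
=\frac N{1+N^2j^2}\,\frac{\theta^2}{\theta^2+\eta}
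+\arctan(Nj)\Delta f-\frac{Nj}{1+N^2j^2}\,\frac{\nabla\theta^2\cdot\nabla f}{\theta^2+\eta}.
\]
The left side has integral zero, and the last two terms are uniformly bounded. The first term on the right is nonnegative. On $\{\kappa>N+1\}=\{\theta^2>N|f|\}$ it is at least $\frac N2\theta^2/(\theta^2+\eta)$. Letting $\eta\to0$ shows that this set has area at most $C/N$, which implies the claim.
\end{proof}

\begin{lemma}\label{le:holder}
There is $\lambda\in(1/2,1)$, depending only on $\rho_\pm$, such that
\[
\sup_{B_r(\xi)}w\le C(r+|\xi_3|)^\lambda\qquad\text{for all }\xi\in\partial E,\ r>0.
\]
\end{lemma}

\begin{proof}
We first claim that there are $\delta_0>0$ and $\lambda\in(1/2,1)$ such that
\begin{equation}\label{eq:sphere}
\int_{\Sp}a^\flat|\nabla f|^2\ge\lambda(\lambda+1)\int_{\Sp}a^\flat f^2
\end{equation}
whenever $f\in H^1(\Sp)$ vanishes on a cap $\{\zeta\cdot e<-\delta_0\}$ with $e\in\Sp$. If not, compactness yields a nonzero $f$ that vanishes on a hemisphere $\{\zeta\cdot e<0\}$ and has weighted Rayleigh quotient at most $3/4$. If $e=\pm e_3$, the quotient is at least $2$. Otherwise the equator $\{\zeta_3=0\}$ cuts $\{\zeta\cdot e>0\}$ into two lunes. Each has an opening angle $\vartheta<\pi$, and on each of them $a^\flat$ is constant and $f$ vanishes along one side. By reflection in the other side, the quotient on such a lune is at least the first Dirichlet eigenvalue of a lune of angle $2\vartheta$. This eigenvalue is $\gamma(\gamma+1)$ with $\gamma=\pi/(2\vartheta)>1/2$. It exceeds $3/4$, a contradiction.

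Now let $B_r$ denote the ball centred at $\xi^\circ=(\xi',0)$, and put
\[
\mathcal I(r)=\int_{B_r}\frac{a^\flat|\nabla w|^2}{|\zeta-\xi^\circ|}\dd\zeta .
\]
Test the equation in $B_r$ with $w/\max(|\zeta-\xi^\circ|,\eta)$ and let $\eta\to0$. Since $a^\flat$ is constant along rays from $\xi^\circ$, we obtain for almost every $r$
\begin{equation}\label{eq:acf}
\mathcal I(r)\le\int_{\partial B_r}a^\flat\Bigl(\frac{w\,\partial_rw}r+\frac{w^2}{2r^2}\Bigr)\dd S .
\end{equation}
By the interior ball condition there are $C_1\ge2$ and $c_1>0$ with the following property. For $C_1|\xi_3|\le r\le c_1$, the function $\zeta\mapsto w(\xi^\circ+r\zeta)$ on $\Sp$ vanishes on the cap $\{\zeta\cdot\nu(\xi)<-\delta_0\}$. For almost every such $r$, \eqref{eq:sphere} and \eqref{eq:acf} give
\[
2\lambda\,\mathcal I(r)\le\int_{\partial B_r}a^\flat\Bigl(|\partial_rw|^2+\lambda(\lambda+1)\frac{w^2}{r^2}\Bigr)\dd S
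\le\int_{\partial B_r}a^\flat|\nabla w|^2\dd S=r\,\mathcal I'(r).
\]
Averaging \eqref{eq:acf} over $(c_1,2c_1)$ shows that $\mathcal I(c_1)\le C$. Thus $\mathcal I(r)\le Cr^{2\lambda}$ in this range. The function $w$ is a subsolution in $\R^3$ and vanishes on a fixed fraction of $B_r$. Local boundedness and Poincar\'e's inequality therefore give
\[
\sup_{B_{r/2}}w^2\le Cr^{-1}\int_{B_r}|\nabla w|^2\le Cr^{2\lambda}.
\]
For $r>c_1$ the resulting bound is trivial, since $w\le1$. The lemma follows because $B_r(\xi)\subset B_{r+|\xi_3|}$.
\end{proof}

We shall use the following special case of the pointwise boundary estimate in \cite[Theorem 1.5 of the arXiv version]{LZ}. Let $O\subset\R^3$ be open, with $0\in\partial O$ and
\[
B_1\cap\{y_3>|y'|^2\}\subset O\cap B_1\subset\{y_3\ge-|y'|^2\}.
\]
Let $v\in C^{1,1}_{\rm loc}(O\cap B_1)$ be a bounded solution of a uniformly elliptic equation $\sum a_{ij}\partial_{ij}v=0$ with measurable coefficients, vanishing continuously on $\partial O\cap B_1$. Then there is a number $\varsigma$ such that
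\begin{equation}\label{eq:LZ}
|\varsigma|\le C\|v\|_\infty,\qquad|v(y)-\varsigma y_3|\le C\|v\|_\infty|y|^{1+\alpha_1}\quad\text{in }O\cap B_1 .
\end{equation}
Here $C$ and $\alpha_1\in(0,1/2]$ depend only on the ellipticity constants. The affine approximation is a multiple of $y_3$ because $v$ vanishes on $\partial O$.

\begin{lemma}\label{le:point}
We have $w\le C\dist(\cdot,E)^\lambda$. For every $\xi\in\partial E$ with $\kappa=\kappa(\xi)<\infty$ there is $\sigma(\xi)\in[0,C\kappa^{1-\lambda}]$ such that, for all $\zeta\in\R^3$,
\begin{align}
w(\zeta)&\le C\kappa^{1-\lambda}|\zeta-\xi|,\label{eq:lip}\\
\bigl|w(\zeta)-\sigma(\xi)[n(\xi)\cdot(T\zeta-T\xi)]_+\bigr|&\le C\kappa^2|\zeta-\xi|^{1+\alpha_1}.\label{eq:taylor}
\end{align}
The equilibrium measure of $E$ is $\sigma\dd S$.
\end{lemma}

\begin{proof}
Since $\kappa<\infty$, either $\xi_3\neq0$ or $\nu'(\xi)=0$. So $n=n(\xi)$ is well defined, and $|n|$ is comparable to one. Write $r=|\zeta-\xi|$. We claim that
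\begin{equation}\label{eq:parab}
|n\cdot(T\zeta-T\xi)|\le C\kappa r^2\qquad\text{for }\zeta\in\partial E .
\end{equation}
The ball conditions give $|\nu\cdot(\zeta-\xi)|\le Cr^2$, where $\nu=\nu(\xi)$. If $\xi_3=0$, then $\nu=\pm e_3$, and the claim follows. If $\xi_3\ne0$, then
\[
n\cdot(T\zeta-T\xi)=\rho^\flat(\xi)\,\nu\cdot(\zeta-\xi)+\nu_3\bigl(\rho^\flat(\zeta)-\rho^\flat(\xi)\bigr)\zeta_3 .
\]
It suffices to show that $|\zeta_3|\le C\kappa r^2$ when $\zeta_3\xi_3<0$. If $|\nu_3|\ge1/2$, then $|\zeta_3|+|\xi_3|\le2\theta r+Cr^2$, and we use $2\theta r\le|\xi_3|+\theta^2r^2/|\xi_3|$. If $|\nu_3|<1/2$, then $\theta^2>3/4$ and $|\zeta_3|\le r\le r^2/|\xi_3|\le2\kappa r^2$. This proves \eqref{eq:parab}.

Outside $\overline E$, the function $w$ is smooth up to the plane from both sides, and $w$ and $a^\flat\partial_3w$ are continuous across it. Hence $v=w\circ T^{-1}$ is locally $C^{1,1}$ outside $T(\overline E)$, and there it solves
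\[
(a^\flat)^2\Delta'v+\partial_3^2v=0 .
\]
Take orthonormal coordinates $y$ centred at $T\xi$, with third axis along $n$, and scaled so that the ball of radius $r_*=c/\kappa$ becomes $B_1$. If $c$ is small, \eqref{eq:parab} places the part of $T(\partial E)$ in $B_1$ inside $\{|y_3|\le|y'|^2\}$. The two sets $B_1\cap\{\pm y_3>|y'|^2\}$ are connected and contain $T(\xi\pm t\nu)$ for small $t>0$. They therefore lie outside and inside $T(E)$, respectively, and \eqref{eq:LZ} applies.

Since $1/\kappa\ge\frac12\min(|\xi_3|,1)$, Lemma \ref{le:holder} and $w\le1$ give $v\le C\kappa^{-\lambda}$ on this ball, and $w(\zeta)\le Cr^\lambda$ when $T\zeta$ lies outside it. Thus \eqref{eq:LZ} gives a number $\sigma=\sigma(\xi)$ with
\[
|\sigma|\le C\kappa^{1-\lambda},\qquad |w(\zeta)-\sigma\,n\cdot(T\zeta-T\xi)|\le C\kappa^{-\lambda}(\kappa r)^{1+\alpha_1}
\]
for $\zeta\notin\overline E$ with $|T\zeta-T\xi|<r_*$. As $w\ge0$, we have $\sigma\ge0$, and \eqref{eq:lip} and \eqref{eq:taylor} follow for these $\zeta$. For $\zeta\in\overline E$ in the same region, $w(\zeta)=0$ and $[n\cdot(T\zeta-T\xi)]_+\le C\kappa r^2$. For $|T\zeta-T\xi|\ge r_*$, both terms on the left of \eqref{eq:taylor} are at most $C\kappa^{1-\lambda}r\le C\kappa^2r^{1+\alpha_1}$. So \eqref{eq:lip} and \eqref{eq:taylor} hold everywhere.

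Inside the ball, \eqref{eq:lip} also gives $w(\zeta)\le Cr^\lambda$. If $\kappa(\xi)=\infty$, then $\xi_3=0$, and the same bound follows from Lemma \ref{le:holder}. Hence $w\le C\dist(\cdot,E)^\lambda$.

It remains to identify the equilibrium measure $\mu=\nabla\cdot a^\flat\nabla w$. Caccioppoli's inequality gives $\mu(B_r(\xi))\le Cr\sup_{B_{4r}(\xi)}w$. In particular $\mu(B_r(\xi))\le Cr^{1+\lambda}$ for all $\xi\in\partial E$. So $\mu$ does not charge $\{\kappa=\infty\}=\{\xi_3=0,\ \theta>0\}$, which is a countable union of $C^1$ arcs. At every other point \eqref{eq:lip} gives $\mu(B_r(\xi))\le C\kappa^{1-\lambda}r^2$. Hence $\mu$ is absolutely continuous with respect to area. By \eqref{eq:taylor}, the functions $\zeta\mapsto w(\xi+r\zeta)/r$ converge as $r\to0$, locally uniformly and weakly in $H^1_{\rm loc}$. The limit is $\sigma\rho^\flat(\xi)[\nu\cdot\zeta]_+$ if $\xi_3\ne0$, and $\sigma\rho^\flat(\zeta)[\nu_3\zeta_3]_+$ if $\xi_3=0$. In both cases its flux per unit area of the tangent plane is $\sigma$. The density of $\mu$ is therefore $\sigma$.
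\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:had}]
Since $2(1-\lambda)<1$, Lemmas \ref{le:kappa} and \ref{le:point} bound $\sigma$ in $L^2$. For small $t$, the domain $\wt E$ is admissible with $2L_0$ in place of $L_0$. We mark the quantities attached to it with a tilde, and we evaluate $\wt\sigma,\wt\kappa,\wt n$ at $\wt\xi=\Psi(\xi)$, $\xi\in\partial E$.

On the closure of $E\cup\wt E$, both $w$ and $\wt w$ are $O(t^\lambda)$. By the maximum principle,
\begin{equation}\label{eq:sup}
\|w-\wt w\|_{L^\infty(\R^3)}\le Ct^\lambda\le Ct^{1/2}.
\end{equation}
Hence $\int a^\flat|\nabla(u-\wt u)|^2=\int(u-\wt u)\dd(\mu-\wt\mu)\le Ct^{1/2}$, which is the last assertion.

The reciprocity relation $\int u\dd\wt\mu=\int\wt u\dd\mu$ gives
\begin{equation}\label{eq:recip}
\icap^\flat(\wt E)-\icap^\flat(E)=\int w\dd\wt\mu-\int\wt w\dd\mu
=\int_{\partial E}\bigl[w(\wt\xi)\,\wt\sigma\,(1+O(t))-\wt w(\xi)\,\sigma\bigr]\dd S,
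\end{equation}
where $1+O(t)$ is the surface Jacobian of $\Psi$. Put $\psi=n\cdot(T\wt\xi-T\xi)=O(t)$ and $\bar\kappa=\max(\kappa,\wt\kappa)$, and let $N\ge1$.

By Lemma \ref{le:point}, both $\sigma^2\psi$ and the integrand in \eqref{eq:recip} are $O(t\bar\kappa^{2-2\lambda})$. By Lemma \ref{le:kappa}, their integrals over $\{\bar\kappa>N\}$ are $O(tN^{1-2\lambda})$.

Now let $\bar\kappa\le N$. Then $|\wt n-n|\le C(Nt)^{1/2}$. Indeed, the two unit normals differ by $O(t)$, which suffices if $\xi$ and $\wt\xi$ lie strictly on the same side of the plane. Otherwise $|\xi_3|\le t$, and so $\theta^2\le Nt$. Applying \eqref{eq:taylor} to $E$ and to $\wt E$, we obtain
\[
w(\wt\xi)=\sigma[\psi]_++O(N^2t^{1+\alpha_1}),\qquad
\wt w(\xi)=\wt\sigma[-\psi]_++O(N^2t^{1+\alpha_1}).
\]
To compare $\sigma$ with $\wt\sigma$, let $r=t^{1/4}$ and choose $\zeta$ with $T\zeta=T\xi+rn$. The same expansion gives
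\[
w(\zeta)=\sigma|n|^2r+O(N^2r^{1+\alpha_1}),\qquad
\wt w(\zeta)=\wt\sigma|n|^2r+O(N^2r^{1+\alpha_1}).
\]
By \eqref{eq:sup} the left sides differ by $O(r^2)$, so $|\sigma-\wt\sigma|\le CN^2t^{\alpha_1/4}$. On $\{\bar\kappa\le N\}$ the integrand in \eqref{eq:recip} is therefore $\sigma^2\psi+O(N^3t^{1+\alpha_1/4})$.

The total error in \eqref{eq:had} is $O(tN^{1-2\lambda}+N^3t^{1+\alpha_1/4})$. Since $\lambda>1/2$, the choice $N=t^{-\alpha_1/16}$ completes the proof.
\end{proof}

\section{Failure of the rate for a Lipschitz bubble}\label{app:cube}

\begin{proposition}
Let $\Omega$ be a ball, and let $\rho_-<(\sqrt2-1)\rho_+$. Define $\gamma\in(0,1/2)$ by
\[
\tan\frac{\gamma\pi}4\,\tan\frac{\gamma\pi}2=\frac{\rho_-}{\rho_+}.
\]
In the coordinates at a point $p\in\Gamma$, let $D_\eps=\eps E$, where $E$ is the cube that has the edge $[-1,1]\times\{(0,0)\}$ and coincides with $\{\xi_3>|\xi_2|\}$ near the interior points of this edge. Then, for small $\eps$,
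\[
\cc_\eps-\cc^\flat\ge c\eps^{2\gamma},\qquad \operatorname{Re}z_\eps^+-\omega^\flat\ge c\eps^{2\gamma}.
\]
\end{proposition}

\begin{proof}
Let $\hat a(\xi)=a(\eps\xi)$, and let $\hat u$ and $u=1-w$ be the capacitary potentials of $E$ for $\hat a$ and $a^\flat$. We use a standard energy comparison; cf.\ \cite{KSS}. Pointwise,
\[
\hat a|\nabla\hat u|^2\ge2a^\flat\nabla u\cdot\nabla\hat u-\hat a^{-1}(a^\flat)^2|\nabla u|^2 .
\]
Since $\int a^\flat\nabla u\cdot\nabla\hat u=\cc^\flat$, integration gives
\[
\cc_\eps-\cc^\flat\ge\int\frac{a^\flat}{\hat a}\,(\hat a-a^\flat)|\nabla w|^2 .
\]
We have $\Omega\subset\{x_3>0\}$ and $\rho_-<\rho_+$, so $\hat a\ge a^\flat$ everywhere. Moreover $\hat a-a^\flat=\rho_-^{-1}-\rho_+^{-1}$ on the box
\[
\Sigma=\{1/4<\xi_1<1/2,\ |\xi_2|<c\eps,\ 0<\xi_3<c\eps\}.
\]

Let $r=(\xi_2^2+\xi_3^2)^{1/2}$. In the two sectors between the faces of the cube and the plane, set $w_0=r^\gamma\sin(\gamma\vartheta)$, where $\vartheta\in(0,\pi/4)$ is the angle from the face. Below the plane, set
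\[
w_0=r^\gamma\cos(\gamma\vartheta')\,\frac{\sin(\gamma\pi/4)}{\cos(\gamma\pi/2)},
\]
where $\vartheta'$ is the angle from $-e_3$ in the $(\xi_2,\xi_3)$-plane. The equation defining $\gamma$ is the flux condition on $\{\xi_3=0\}$. So $w_0$ is a positive solution outside the wedge that vanishes on its faces. By the boundary Harnack principle for divergence-form equations in Lipschitz domains \cite{CFMS}, $w$ and $w_0$ are comparable near the part $1/4\le\xi_1\le1/2$ of the edge.

On each cross-section of $\Sigma$, the function $w$ therefore vanishes on a fixed fraction and is at least $c\eps^\gamma$ on another fixed fraction. Poincar\'e's inequality on the cross-sections gives $\int_\Sigma|\nabla w|^2\ge c\eps^{2\gamma}$. This proves the first inequality. The second follows from Theorem \ref{th:rough}, since $2\gamma<1$.
\end{proof}

\end{appendices}

\end{document}
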